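\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{\LARGE \bf
A direct proof of minimum time stabilization for heterodirectional linear coupled hyperbolic PDEs
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auriol and Di Meglio: a system of $n+m$ coupled linear transport equations, actuated at one boundary, is brought to rest in minimum time by a full-state feedback with bounded gains. The closed-loop trajectories are built by a single contraction, and the gains are then read from them. The proof needs no change of state variables, no kernel equation and no induction on the components. We also check that the resulting law is exactly the backstepping one.
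\end{abstract}

\section{INTRODUCTION}

This article gives an elementary proof that a linear hyperbolic system, with $n$ states convecting to the right and $m$ to the left, can be stabilized from one boundary in the time $t_F$ obtained by adding the longest transport time in each direction. This is the main theorem of Auriol and Di Meglio \cite[Theorem 2]{ADM}.

Such systems describe channels, pipelines and road traffic \cite{BC}, and their control is surveyed in \cite{HO}. Open-loop null controllability in time $t_F$ goes back to Russell \cite{Russell}. Finite-time feedback laws were obtained by backstepping for two equations in \cite{CVKB}, for $m=1$ in \cite{DVK}, and for any $m$, in a longer time, in \cite{HDVK}. In \cite{ADM} the time $t_F$ is reached through quadratic kernel equations. They are solved by induction on the rows, with successive approximations at each step.

The simplest earlier proof that we know of is due to Coron, Hu and Olive \cite{CHO}, and also covers space-dependent speeds. It composes a Fredholm transformation with the Volterra transformation of \cite{HDVK,HVDK}, so it rests on the existence theorem for the kernels of the latter. The work closest to ours in spirit is that of Strecker, Aamo and Cantoni \cite{SA,SAC}, who reach the minimum time for semilinear systems without backstepping. They predict the state up to the time when the inputs affect it, and compute the inputs from the dynamics on the characteristics along which they propagate.

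The contribution of this paper is a proof in which one fixed point replaces all these constructions. We discard the actuated boundary condition. In its place, we ask each leftward state to vanish at the other boundary as soon as \emph{its own} transport time has elapsed. This \emph{target problem} has exactly one solution for each initial state. Its conditions are preserved when the origin of time is moved forward, so the value of the solution at the actuated boundary is a fixed linear function of the current state. That function is the feedback.

The only difficulty is that the target problem is integrated forward in time along some characteristics and backward along others. We resolve it with an explicit piecewise linear function that decreases along all these paths (Lemma~\ref{lem:weight}). Apart from it, we use only basic integration theory, Gronwall's inequality, the Neumann series and the duality $(L^1)'=L^\infty$.

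Several ingredients are borrowed. Building a trajectory first and taking the control as its trace, with $x$ as the evolution variable, is the method of Li and Rao \cite{LR}. Setting the objective at the unactuated boundary and carrying it back to the input is the principle of \cite{SA,SAC}. The vanishing property that we impose can be read on the target systems of \cite{ADM,CHO}. Exponential weights in fixed point arguments go back to \cite{Bielecki} and are standard for hyperbolic systems \cite{Bressan,CN}. Functions that are monotone along several families of characteristics appear in the kernel estimates of \cite{HDVK,CHOS}. What we believe to be new is the use of the target problem as the definition of the closed loop, together with the weight that solves it in one step.

Section II fixes the model and the notion of solution. Section III introduces the target problem, and Section IV solves it. Section V derives the control law and completes the proof. The next two sections are not needed for that proof: Section VI identifies our law with the one in \cite{ADM}, and Section VII computes it on an example. Section VIII closes with some remarks.

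\section{Problem Description}
\subsection{System under consideration}

On $D=\{(t,x): t\geq0,\ 0\leq x\leq1\}$, the states $u\in\mathbb{R}^n$ and $v\in\mathbb{R}^m$ obey
\begin{align}
u_t+\Lambda^+u_x&=\Sigma^{++}u+\Sigma^{+-}v, \label{u_pde}\\
v_t-\Lambda^-v_x&=\Sigma^{-+}u+\Sigma^{--}v, \label{v_pde}\\
u(t,0)&=Q_0v(t,0), \label{bc0}\\
v(t,1)&=R_1u(t,1)+U(t). \label{bc1}
\end{align}
All matrices are constant, $Q_0=(q_{ji})$, and $\Lambda^+=\mathrm{diag}(\lambda_j)$, $\Lambda^-=\mathrm{diag}(\mu_i)$ with
\begin{align*}
0<\lambda_1\leq\dots\leq\lambda_n,\qquad 0<\mu_1<\dots<\mu_m.
\end{align*}
Set $w=(v_1,\dots,v_m,u_1,\dots,u_n)^T$ and
\begin{align*}
a_i=\frac1{\mu_i},\quad a_{m+j}=-\frac1{\lambda_j},\quad
\Sigma=\begin{pmatrix}\Sigma^{--}&\Sigma^{-+}\\ \Sigma^{+-}&\Sigma^{++}\end{pmatrix}.
\end{align*}
Throughout, $1\le i\leq m$, $1\le j\leq n$ and $1\le k\leq m+n$. With $B=(b_{kl})=-\mathrm{diag}(a_k)\Sigma$, equations \eqref{u_pde}-\eqref{v_pde} become
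\begin{align}
(\partial_x-a_k\partial_t)w_k=f_k, \label{w_pde}
\end{align}
where $f=Bw$. The \emph{$k$-characteristics} are the segments of $D$ on which $s=t+a_kx$ is constant.

Fix $1\leq p<\infty$ (the values $1$ and $2$ suffice for the theorem of \cite{ADM}). As usual \cite{Bressan,CHOS}, solutions are understood along characteristics. This means that $w$, $f$, $w(0,\cdot)$ and $w(\cdot,0)$ are $p$-integrable on bounded sets, and that $w_k$ is absolutely continuous, with $x$-derivative $f_k$, on almost every $k$-characteristic. Extending $f$ by zero for $t<0$, this reads
\begin{align}
w_k(t,x)=h_k(s)+\int_0^xf_k(s-a_k\xi,\xi)\,d\xi, \label{duhamel}
\end{align}
with $s=t+a_kx$. Here $h_k(s)=w_k(s,0)$ for $s>0$. If $k>m$ and $a_k<s<0$, then $h_k(s)=w_k(0,s/a_k)$. Elsewhere we set $h_k=0$.

Formula \eqref{duhamel} defines $w_k$ almost everywhere on every segment transversal to the $k$-characteristics. Initial and boundary conditions are meant in this sense. The letter $C$ denotes constants that do not depend on time or on the data.

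\subsection{Control problem}

We look for a feedback $U$ under which the origin is exponentially stable and every solution vanishes from the time
\begin{align}
t_F=\frac1{\mu_1}+\frac1{\lambda_1} \label{t_F}
\end{align}
onward. No smaller time works for all couplings. Indeed, if $\Sigma=0$ and the only nonzero entry of $Q_0$ is $q_{11}=1$, then $u_1(t,x)=v_1(0,\mu_1(t-x/\lambda_1))$ for $0<t-x/\lambda_1<1/\mu_1$, whatever the input. This is the meaning of ``minimum time''. Particular systems can be controlled faster \cite{CN,HO}.

\section{Control design}
\subsection{Target problem}

Let $Z=\{(t,x)\in D: t>a_1+x/\lambda_1\}$, and note that $D\setminus Z$ is bounded. A \emph{target trajectory} is a solution of \eqref{u_pde}-\eqref{bc0} that vanishes on $Z$ and satisfies
\begin{align}
v_i(t,0)=0\quad\text{for } t>a_i,\qquad i=1,\dots,m. \label{target}
\end{align}
Condition \eqref{bc1} is not imposed. The design rests on the following result, proved in Section IV.

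\begin{theorem}\label{thm:target}
For each $w^0\in L^p(0,1)^{m+n}$ there is exactly one target trajectory with $w(0,\cdot)=w^0$. It depends linearly on $w^0$, and
\begin{align}
\sup_{0\le x\le1}\|w(\cdot,x)\|_{L^p(0,\infty)}\leq C\|w^0\|_p. \label{bound}
\end{align}
\end{theorem}

\subsection{Traces of the solutions}

We record the standard regularity given by \eqref{duhamel}.

\begin{lemma}\label{lem:trace}
Let $w_k$ be given by \eqref{duhamel} with $h_k\in L^p(\mathbb{R})$ and $f_k\in L^p(D)$. Let $a\geq0$, $a\neq a_k$. The maps
\begin{align*}
x&\mapsto w_k(\cdot,x)\in L^p(0,\infty),\\
t&\mapsto w_k(t+a(1-\cdot),\cdot)\in L^p(0,1)
\end{align*}
are continuous and bounded by $C(\|h_k\|_p+\|f_k\|_p)$, where $C$ depends on $a$.
\end{lemma}
\begin{proof}
We have $|w_k(t,x)|\leq g(t+a_kx)$, where
\begin{align*}
g(s)=|h_k(s)|+\int_0^1|f_k(s-a_k\xi,\xi)|\,d\xi
\end{align*}
satisfies $\|g\|_p\leq\|h_k\|_p+\|f_k\|_p$. On the lines considered, $s$ is an affine function of the running variable, of slope $1$ or $a_k-a\ne0$. This gives the bounds. Continuity is clear when $h_k$ and $f_k$ are smooth with compact support, and follows in general by density.
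\end{proof}

\section{Well-posedness of the target problem}

We write the target problem as an integral equation and show that its operator is a contraction.

\subsection{Method of characteristics}

Let $X$ be the Banach space of the $f\in C([0,1];L^p(0,\infty))^{m+n}$ that vanish on $Z$, continuity being with respect to $x$. By Lemma~\ref{lem:trace}, every target trajectory lies in $X$.

Take any $f\in X$ as the source in \eqref{w_pde}. The function \eqref{duhamel} satisfies $w(0,\cdot)=w^0$, \eqref{bc0} and \eqref{target} if and only if
\begin{align*}
h_i(s)=w_i^0(s/a_i)-\int_0^{s/a_i}f_i(s-a_i\xi,\xi)\,d\xi
\end{align*}
for $0<s<a_i$, $h_i(s)=0$ for $s>a_i$, and
\begin{align*}
h_{m+j}(s)=\begin{cases}w^0_{m+j}(s/a_{m+j}),&a_{m+j}<s<0,\\ \sum_iq_{ji}h_i(s),&s>0.\end{cases}
\end{align*}
These functions are in $L^p$ and vanish for $s>a_1$. If $(t,x)\in Z$, then $(t+a_k(x-\xi),\xi)\in Z$ for $0\leq\xi\leq x$, because $a_k\geq-1/\lambda_1$. Hence both terms of \eqref{duhamel} vanish on $Z$, and $w\in X$ by Lemma~\ref{lem:trace}.

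Write this function as $w=\Psi w^0+\Phi f$. The operators $\Psi:L^p\to X$ and $\Phi:X\to X$ are linear and, again by Lemma~\ref{lem:trace}, bounded. The target trajectories starting from $w^0$ are exactly the solutions in $X$ of
\begin{align}
w=\Psi w^0+\Phi Bw. \label{fixed}
\end{align}
To make $\Phi$ explicit, define for $s=t+a_kx$
\begin{align*}
x_k(t,x)=\begin{cases}s/a_k&\text{if } s<\max(a_k,0),\\ 0&\text{otherwise.}\end{cases}
\end{align*}
This is the abscissa of the end of the $k$-characteristic through $(t,x)$ at which $w_k$ is prescribed. That end lies on $t=0$ in the first case and on $x=0$ in the second. The formulas above give
\begin{align}
(\Phi f)_k(t,x)=r_k(s)+\int_{x_k}^xf_k(s-a_k\xi,\xi)\,d\xi. \label{Phi}
\end{align}
The reflected term is $r_{m+j}(s)=\sum_iq_{ji}(\Phi f)_i(s,0)$ for $s>0$, and $r_k(s)=0$ in all other cases.

\subsection{A weight adapted to the characteristics}

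The paths of integration in \eqref{Phi} share no direction in $t$ or in $x$. They do share one in the angular variable
\begin{align*}
\theta(t,x)=\frac{t}{1-x}\qquad(\theta=+\infty\text{ if }x=1),
\end{align*}
which never increases on the way to the data. However, $\theta$ is constant on the characteristics issued from the corner $(t,x)=(0,1)$. To obtain a uniform rate of decrease, we round the slope in the identity $\theta=t+\theta x$ away from the $a_k$. Let
\begin{align*}
c(\theta)=\begin{cases}0,&\theta<a_m,\\ (a_i+a_{i+1})/2,&a_{i+1}\leq\theta<a_i,\ i<m,\\ 2a_1,&\theta\geq a_1,\end{cases}
\end{align*}
and define
\begin{align}
\varphi(t,x)=t+c(\theta(t,x))\,x. \label{phi}
\end{align}
The function $c$ is nondecreasing on $[0,\infty]$. For every $k$, we have $c(\theta)<a_k$ if $\theta<a_k$, and $c(\theta)>a_k$ if $\theta\geq a_k$. Since $c$ takes finitely many values, $\delta=\min_{\theta,k}|c(\theta)-a_k|$ is positive.

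\begin{lemma}\label{lem:weight}
For every $k$, every $(t,x)\in D$ and every $\xi$ between $x$ and $x_k(t,x)$,
\begin{align}
\varphi(t+a_k(x-\xi),\xi)\leq\varphi(t,x)-\delta|x-\xi|. \label{decrease}
\end{align}
\end{lemma}
\begin{proof}
Let $s=t+a_kx$, $\theta=\theta(t,x)$ and $\theta'=\theta(s-a_k\xi,\xi)$. For $\xi<1$,
\begin{align*}
\theta'=a_k+\frac{s-a_k}{1-\xi}.
\end{align*}
If $s<a_k$, then $k\leq m$, $\theta<a_k$ and $x\leq\xi\le x_k<1$. If $s\geq a_k$, then $\theta\geq a_k$ and $x_k\le\xi\leq x$. In both cases
\begin{align*}
\theta'\leq\theta,\qquad(c(\theta)-a_k)(x-\xi)\geq\delta|x-\xi|.
\end{align*}
As $c(\theta')\leq c(\theta)$ and $\xi\geq0$, the left side of \eqref{decrease} is at most
\begin{align*}
t+a_k(x-\xi)+c(\theta)\xi=\varphi(t,x)-(c(\theta)-a_k)(x-\xi),
\end{align*}
and \eqref{decrease} follows.
\end{proof}

\subsection{Convergence of the successive approximations}

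Since $\varphi$ is bounded on $D\setminus Z$, each $\gamma>0$ gives an equivalent norm on $X$,
\begin{align*}
\|f\|_{X,\gamma}=\max_k\sup_{0\le x\le1}\bigl\|e^{-\gamma\varphi(\cdot,x)}f_k(\cdot,x)\bigr\|_{L^p(0,\infty)}.
\end{align*}
By Lemma~\ref{lem:weight}, the integral in \eqref{Phi}, multiplied by $e^{-\gamma\varphi(t,x)}$, is bounded in absolute value by
\begin{align*}
\int_0^1e^{-\gamma\delta|x-\xi|}\,\bigl(e^{-\gamma\varphi}|f_k|\bigr)(t+a_k(x-\xi),\xi)\,d\xi,
\end{align*}
where the integrand is zero at negative times. By Minkowski's inequality, the $L^p$ norm in $t$ of this expression is at most
\begin{align*}
M=\frac{2}{\gamma\delta}\|f\|_{X,\gamma}
\end{align*}
for every $x$. Since $r_i=0$, this bounds the first $m$ components of $\Phi f$, in particular at $x=0$.

Where the reflected term is nonzero we have $x_k=0$, and Lemma~\ref{lem:weight} gives $e^{-\gamma\varphi(t,x)}\leq e^{-\gamma\varphi(s,0)}$. The weighted norm of that term is therefore at most $|Q_0|M$, where $|\cdot|$ denotes the largest absolute row sum of a matrix. Taking $f=Bw$, we obtain
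\begin{align*}
\|\Phi Bw\|_{X,\gamma}\leq\frac{2(1+|Q_0|)\,|B|}{\gamma\delta}\,\|w\|_{X,\gamma}.
\end{align*}
For large $\gamma$ the factor is less than $1$. Then \eqref{fixed} has the unique solution
\begin{align}
w=\sum_{q\geq0}(\Phi B)^q\Psi w^0, \label{series}
\end{align}
which is linear in $w^0$ and satisfies \eqref{bound}. Theorem~\ref{thm:target} is proved.

\section{Control law and main results}

It remains to recognize the target trajectories as the solutions of a closed-loop system.

\begin{theorem}\label{thm:main}
There exist $K_*\in L^\infty(0,1)^{m\times n}$ and $L_*\in L^\infty(0,1)^{m\times m}$ with the following property. For every $1\le p<\infty$ and every initial state $w^0\in L^p(0,1)^{m+n}$, system \eqref{u_pde}-\eqref{bc1} with
\begin{multline}
U(t)=-R_1u(t,1)\\+\int_0^1\bigl[K_*(\xi)u(t,\xi)+L_*(\xi)v(t,\xi)\bigr]d\xi \label{law}
\end{multline}
has a unique solution. It belongs to $C([0,\infty);L^p(0,1))^{m+n}$, vanishes for $t\geq t_F$, and satisfies
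\begin{align}
\|w(t,\cdot)\|_p\leq Ce^{\kappa(t_F-t)}\|w^0\|_p \label{exp}
\end{align}
for all $t\geq0$ and $\kappa>0$. In particular, the origin is exponentially stable in $L^2$.
\end{theorem}

\begin{proof}
\underline{The gains.} Let $w$ be the target trajectory starting from $w^0$. By \eqref{bound}, the functions $h$ and $f=Bw$ in \eqref{duhamel} satisfy
\begin{align}
\|h\|_p+\|f\|_p\leq C\|w^0\|_p. \label{hf}
\end{align}
Take first $p=1$ and define
\begin{align}
F_i(w^0)=\sum_{k\neq i}b_{ik}\int_0^1e^{b_{ii}(1-\xi)}w_k(a_i(1-\xi),\xi)\,d\xi. \label{F}
\end{align}
Since $a_k\neq a_i$ for $k\neq i$, Lemma~\ref{lem:trace} and \eqref{hf} show that $F_i$ is a bounded linear form on $L^1(0,1)^{m+n}$. So there are bounded matrix functions $K_*$, $L_*$ such that, for all $w^0=(v^0,u^0)$,
\begin{align*}
F(w^0)=\int_0^1\bigl[K_*(\xi)u^0(\xi)+L_*(\xi)v^0(\xi)\bigr]d\xi.
\end{align*}
With the law \eqref{law}, condition \eqref{bc1} becomes
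\begin{align}
v(t,1)=F(w(t,\cdot)). \label{closed}
\end{align}

\underline{Existence and decay.} Let now $p$ be arbitrary. A target trajectory for $p$ is also one for $p=1$. For almost every $t>0$, the equation of $v_i$ is a scalar linear ODE along the characteristic $\xi\mapsto(t+a_i(1-\xi),\xi)$. Its value at $\xi=0$ is $v_i(t+a_i,0)=0$, by \eqref{target}. Variation of constants gives
\begin{align*}
v_i(t,1)=\sum_{k\neq i}b_{ik}\int_0^1e^{b_{ii}(1-\xi)}w_k(t+a_i(1-\xi),\xi)\,d\xi.
\end{align*}
The equations are autonomous, and the sets $Z$ and $(a_i,\infty)$ are mapped into themselves by forward time shifts. Hence $w(t+\cdot,\cdot)$ is a target trajectory. By the uniqueness in Theorem~\ref{thm:target}, it is the one used to define $F(w(t,\cdot))$. The last display thus says that $v_i(t,1)=F_i(w(t,\cdot))$, which is \eqref{closed}.

So $w$ solves the closed-loop system. By Lemma~\ref{lem:trace} with $a=0$ and by \eqref{hf}, the map $t\mapsto w(t,\cdot)$ is continuous in $L^p$ and bounded by $C\|w^0\|_p$. It vanishes for $t\geq t_F$ because $w=0$ on $Z$. These two facts give \eqref{exp}.

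\underline{Uniqueness.} Let $w$ be any closed-loop solution with $w^0=0$, and put $E(T)=\int_0^T\|w(t,\cdot)\|_1\,dt$. On a $k$-characteristic of $[0,T]\times[0,1]$, the value of $|w_k|$ at the later end is at most its value at the earlier end plus the integral of $|(Bw)_k|$. Integrating over these characteristics yields
\begin{multline*}
a_i\|v_i(T,\cdot)\|_1+\int_0^T|v_i(t,0)|\,dt\\ \leq\int_0^T|v_i(t,1)|\,dt+CE(T)
\end{multline*}
and
\begin{align*}
|a_{m+j}|\,\|u_j(T,\cdot)\|_1\leq\int_0^T|u_j(t,0)|\,dt+CE(T).
\end{align*}
By \eqref{closed}, the right side of the first inequality is at most $CE(T)$. By \eqref{bc0}, the same then holds for the second. Thus $\|w(T,\cdot)\|_1\leq CE(T)$, and $w=0$ by Gronwall's inequality.
\end{proof}

\begin{remark}
The thresholds $a_i$ in \eqref{target} are what makes the argument work. With them, almost every $i$-characteristic carries exactly one datum, on $t=0$ or on $x=0$. The weaker requirement that $v(t,0)=0$ for $t>a_1$ would leave some characteristics without data when $m\ge2$. Uniqueness, which produces the feedback, would then be lost.
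\end{remark}

\section{Comparison with the backstepping controller}

In \cite{ADM} the gains are $K(1,\cdot)$ and $L(1,\cdot)$, where $K$ and $L$ are bounded solutions of kernel equations on $\{0\leq\xi\leq x\leq1\}$. Set
\begin{gather*}
G=(L\ \ K),\qquad\Sigma^-=(\Sigma^{--}\ \ \Sigma^{-+}),\\
\Lambda=\mathrm{diag}(-\Lambda^-,\Lambda^+)=\mathrm{diag}(\nu_k).
\end{gather*}
These equations then read
\begin{align}
\Lambda^-G_x-G_\xi\Lambda&=G\Sigma-\Omega(x)G, \label{k1}\\
\Lambda^-G(x,x)+G(x,x)\Lambda&=(\Omega(x)\ \ 0)-\Sigma^-, \label{k2}\\
K(x,0)\Lambda^+Q_0&=L(x,0)\Lambda^-, \label{k3}
\end{align}
with $\Omega$ bounded and upper triangular. As in \cite{ADM}, the equation for $G_{ik}$ is meant in integral form along the direction $(\mu_i,-\nu_k)$.

We neither use nor reprove the solvability of \eqref{k1}-\eqref{k3}. The next statement shows that any solution gives back our gains. Theorem~\ref{thm:main} therefore contains \cite[Theorem 2]{ADM} for the very control law written there.

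\begin{proposition}
Every bounded solution of \eqref{k1}-\eqref{k3} satisfies $K(1,\cdot)=K_*$ and $L(1,\cdot)=L_*$ almost everywhere.
\end{proposition}
\begin{proof}
Let $w$ be a target trajectory and, following \cite{ADM}, set
\begin{align*}
J(t,x)=\int_0^xG(x,\xi)w(t,\xi)\,d\xi,\qquad\beta=v-J.
\end{align*}
Fix $i$ and $s>a_i$, and let $g_k(x,\xi)=G_{ik}(x,\xi)\,w_k(s-a_ix,\xi)$. Both factors are absolutely continuous on almost every line of direction $(\mu_i,-\nu_k)$, and the derivative of the second in that direction is $-(\Sigma w)_k$. So \eqref{k1} gives
\begin{align*}
\sum_k(\mu_i\partial_x-\nu_k\partial_\xi)g_k=-(\Omega Gw)_i.
\end{align*}
Integrate over $0<\xi<x<\ell$, treating each term on the left along its own direction. For almost every $s$, the contribution of the side $\xi=0$ vanishes by \eqref{bc0} and \eqref{k3}. That of the diagonal is given by \eqref{k2}. We obtain
\begin{align*}
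\mu_iJ_i(s-a_i\ell,\ell)=\int_0^\ell(\Omega\beta-\Sigma^-w)_i(s-a_ix,x)\,dx.
\end{align*}
By \eqref{v_pde} and \eqref{target}, $\mu_iv_i(s-a_i\ell,\ell)$ equals the same integral without the term $\Omega\beta$. Hence, for almost every $s>a_i$ and all $\ell\in[0,1]$,
\begin{align}
\mu_i\beta_i(s-a_i\ell,\ell)=-\int_0^\ell(\Omega\beta)_i(s-a_ix,x)\,dx. \label{beta}
\end{align}
Let $D_i=\{(t,x)\in D:t>a_i(1-x)\}$, so that $D_1\subset\dots\subset D_m$. Suppose that $\beta_l=0$ almost everywhere on $D_l$ for all $l>i$. As $\Omega$ is upper triangular, \eqref{beta} is then a homogeneous scalar equation, and $\beta_i$ vanishes on almost every $i$-characteristic of $D_i$. This applies successively to $i=m,\dots,1$, so $\beta(t,1)=0$ for almost every $t>0$.

Together with \eqref{closed}, this gives $J(t,1)=F(w(t,\cdot))$ for almost every $t$. Both sides are continuous in $t$, so they agree at $t=0$. Since $w^0$ is arbitrary, $G(1,\cdot)=(L_*\ \ K_*)$.
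\end{proof}

\section{A worked example}

Take $m=2$ and let $\sigma=\sigma^{--}_{21}$ be the only nonzero entry of $\Sigma$. Then $b_{21}=-\sigma/\mu_2$, and $v_1(t,x)=v_1^0(x+\mu_1t)$ as long as $x+\mu_1t<1$. Formula \eqref{F} gives $F_1=0$ and
\begin{align*}
F_2(w^0)&=-\frac{\sigma}{\mu_2}\int_0^1v_1^0\Bigl(\xi+\frac{\mu_1}{\mu_2}(1-\xi)\Bigr)d\xi\\
&=-\frac{\sigma}{\mu_2-\mu_1}\int_{\mu_1/\mu_2}^1v_1^0(\xi)\,d\xi.
\end{align*}
The fast input cancels in advance what it will collect while overtaking the slow state. The constant in front of the last integral is the value that \eqref{k2} prescribes for $L_{21}(x,x)$.

\section{Concluding remarks}

The minimum time controller of \cite{ADM} is determined by the target problem, in which each actuated state vanishes at the far boundary once its own input has had time to arrive. Starting from this description, the stabilization theorem reduces to inequality \eqref{decrease} and a time shift. The proof is constructive, since \eqref{series} and \eqref{F} express the gains as a geometrically convergent series.

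We have not discussed the observer of \cite{ADM}, nor the variable speeds treated in \cite{CHO,CHOS}. The weight \eqref{phi} depends only on the speeds, and the coupling enters the contraction only through its Lipschitz constant. It would be interesting to see how far the same argument shortens the semilinear theory of \cite{SAC}.

\begin{thebibliography}{99}

\bibitem{ADM} J. Auriol and F. Di Meglio, \emph{Minimum time control of heterodirectional linear coupled hyperbolic PDEs}, arXiv:1510.04424 (2015), whose numbering we follow; Automatica \textbf{71} (2016).

\bibitem{BC} G. Bastin and J.-M. Coron, \emph{Stability and boundary stabilization of 1-D hyperbolic systems}, Birkh\"auser, 2016.

\bibitem{Bielecki} A. Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. \textbf{4} (1956).

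\bibitem{Bressan} A. Bressan, \emph{Hyperbolic systems of conservation laws}, Oxford University Press, 2000.

\bibitem{CHO} J.-M. Coron, L. Hu, and G. Olive, \emph{Finite-time boundary stabilization of general linear hyperbolic balance laws via Fredholm backstepping transformation}, Automatica \textbf{84} (2017); arXiv:1701.05067.

\bibitem{CHOS} J.-M. Coron, L. Hu, G. Olive, and P. Shang, \emph{Boundary stabilization in finite time of one-dimensional linear hyperbolic balance laws with coefficients depending on time and space}, J. Differential Equations \textbf{271} (2021); arXiv:2004.12594.

\bibitem{CN} J.-M. Coron and H.-M. Nguyen, \emph{Optimal time for the controllability of linear hyperbolic systems in one-dimensional space}, SIAM J. Control Optim. \textbf{57} (2019).

\bibitem{CVKB} J.-M. Coron, R. Vazquez, M. Krstic, and G. Bastin, \emph{Local exponential $H^2$ stabilization of a $2\times2$ quasilinear hyperbolic system using backstepping}, SIAM J. Control Optim. \textbf{51} (2013).

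\bibitem{DVK} F. Di Meglio, R. Vazquez, and M. Krstic, \emph{Stabilization of a system of $n+1$ coupled first-order hyperbolic linear PDEs with a single boundary input}, IEEE Trans. Automat. Control \textbf{58} (2013).

\bibitem{HDVK} L. Hu, F. Di Meglio, R. Vazquez, and M. Krstic, \emph{Control of homodirectional and general heterodirectional linear coupled hyperbolic PDEs}, IEEE Trans. Automat. Control \textbf{61} (2016).

\bibitem{HO} L. Hu and G. Olive, \emph{Control of 1D first-order linear hyperbolic systems: a brief survey}, arXiv:2610.00139 (2026).

\bibitem{HVDK} L. Hu, R. Vazquez, F. Di Meglio, and M. Krstic, \emph{Boundary exponential stabilization of 1-dimensional inhomogeneous quasi-linear hyperbolic systems}, SIAM J. Control Optim. \textbf{57} (2019).

\bibitem{LR} T. Li and B. Rao, \emph{Exact boundary controllability for quasi-linear hyperbolic systems}, SIAM J. Control Optim. \textbf{41} (2003).

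\bibitem{Russell} D. L. Russell, \emph{Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions}, SIAM Rev. \textbf{20} (1978).

\bibitem{SA} T. Strecker and O. M. Aamo, \emph{Output feedback boundary control of $2\times2$ semilinear hyperbolic systems}, Automatica \textbf{83} (2017).

\bibitem{SAC} T. Strecker, O. M. Aamo, and M. Cantoni, \emph{Output feedback boundary control of heterodirectional semilinear hyperbolic systems}, Automatica \textbf{117} (2020).

\end{thebibliography}

\end{document}
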